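# Regular reflection in self-similar potential flow by quasiconformal mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a shock runs into a solid wedge, the simplest possible outcome is a regular reflection. Elling proved that such reflections exist as exact self-similar solutions of potential flow, assuming the sonic criterion and two technical conditions. We give a short proof, which also dispenses with one of the two conditions. The velocity field is constructed as a quasiconformal map between two curvilinear triangles, using the Riemann mapping theorem and Schauder's fixed point theorem. No degree computation, corner estimate or theory of degenerate elliptic equations is needed.

## 1 Introduction

### 1.1 The reflection problem

In a regular reflection the incident and the reflected shock meet at a point of the wall. Near that point the flow is determined by algebra. The question, which goes back to von Neumann [vN], is whether this local pattern is part of a global flow.

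Fix angles $0<\theta<\beta_Q<\pi$. The gas fills the sector $V=\{\theta<\arg x<\pi\}$ between the walls $\hat A=\{\arg x=\pi\}$ and $\hat B=\{\arg x=\theta\}$. At time $0$ its density and velocity are
$$(\rho_Q,v_Q)\ \text{ in } V_Q=\{\theta<\arg x<\beta_Q\},\qquad (\rho_I,v_I)\ \text{ in } V_I=\{\beta_Q<\arg x<\pi\}.$$
These data are scale invariant, so we look for flows that depend only on $\xi=x/t$.

A *local regular reflection* consists of a point $\xi_R\in\hat B$, a third constant state $(\rho_R,v_R)$, and two rays $Q,R$ from $\xi_R$ into $V$, as follows.

- $v_I$ is parallel to $\hat A$, while $v_Q$ and $v_R$ are parallel to $\hat B$.
- The *incident shock* $Q$ has direction angle $\beta_Q$. It is admissible, with state $Q$ upstream (between it and $\hat B$) and state $I$ downstream.
- The *reflected shock* $R$ points down and to the left, or straight down. It is admissible, with state $I$ upstream and state $R$ downstream (between it and $\hat B$).

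We write $c$ for the sound speed and $L=|\xi-v|/c$ for the pseudo-Mach number. On a shock, $L_d$ is the downstream value of $L$.

### 1.2 Results

**Theorem 1.** *Consider a local regular reflection in polytropic potential flow with $\gamma\ge1$. Assume:*

1. *(Sonic criterion.) $|\xi_R-v_R|>c_R$.*
2. *(Envelope condition.) Let $\xi_C$ be the point of $R$ with $L_d=1$ that is closest to $\xi_R$. Every shock with upstream state $I$ and $L_d\le1$ that runs counterclockwise from $\xi_C$ reaches $\hat A$ before it meets $\hat B$ or the circle $|\xi-v_I|=c_I$.*

*Then potential flow in $V$, with the slip condition on the walls and the above initial data, has a weak solution $\phi\in C^{0,1}([0,\infty)\times\overline V)$.*

*The solution is a self-similar regular reflection. Its reflected shock follows $R$ from $\xi_R$ to $\xi_C$, continues to $\hat A$, and bounds with the walls a convex domain $\Omega$ in which $\inf\rho>\rho_I$. Outside $\Omega$ the flow consists of the states $I$ and $Q$. An arc $P$ of the circle $|\xi-v_R|=c_R$ divides $\Omega$ into a part with the constant state $R$ and a part where the flow is analytic and $L<1$. Density and velocity are continuous across $P$.*

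**Remark 1.2.1.** As in [E1], *weak solution* means that $\nabla\phi(0,\cdot)$ is the initial velocity and that
$$\int_0^\infty\!\!\int_V\rho\,(\vartheta_t+\nabla\phi\cdot\nabla\vartheta)\,dx\,dt+\int_{V_I}\rho_I\vartheta(0,x)\,dx+\int_{V_Q}\rho_Q\vartheta(0,x)\,dx=0\tag{1}$$
for all $\vartheta\in C_c^\infty([0,\infty)\times\overline V)$.

**Remark 1.2.2.** Elling's theorem [E1, Theorem 1] has the further hypothesis $|v_I\cdot n_B|\le c_I$, where $n_B$ is the unit normal of $\hat B$. We do not need it. The envelope condition can be omitted too if $|v_I|\le c_I$ or $\theta>\pi/2$ (Remark 2.6.1).

### 1.3 Related work

Elling's proof builds on his work with Liu [EL2]. It imposes $L^2=1-\epsilon$ on an approximate sonic arc and controls that arc and its corner with the shock. It then computes a Leray–Schauder degree on a subset of a weighted Hölder space.

Chen and Feldman treat vertical incident shocks, first for wedge angles near $\pi/2$ [CF1]. In [CF2] they reach the detachment angle or, when $|v_I|>c_I$, a possible critical angle at which the shock attaches to the corner. Chen, Feldman and Xiang prove that the shock is convex [CFX1]. They use this for a second existence proof [CFX2], which still relies on the estimates of [CF2] and on degree theory. These works cover subsonic reflection and, with [BCF], optimal regularity at the sonic arc. We address neither.

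Several of our ingredients are borrowed.

- Cutting off the equation to make it elliptic goes back to Shiffman [Sh] and is central in [CF1].
- Quasiconformal maps are a classical tool for steady subsonic flow [Be]. Recently Elling [E2] proved injectivity of the velocity map for a class of steady bow shocks, and constructed such shocks in a hodograph plane.
- The hodograph form of self-similar flow is known; see [LZ].
- Lemma 2.5.2 is a hodograph version of the ellipticity principle of Elling and Liu [EL1] and of its counterpart at shocks [EL2]. The minimum principle for the density is also in [EL2].
- The envelope is from [E1].

What appears to be new is the iteration in Section 2.2, and the weighted maximum principle in Section 2.5 that makes the sonic arc emerge in a limit. We quote only classical results on conformal and quasiconformal maps and on uniformly elliptic equations.

### 1.4 Potential flow

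Let $c^2=c_I^2(\rho/\rho_I)^{\gamma-1}$. Define the enthalpy by $dh=c^2d\rho/\rho$ and $h(\rho_I)=0$, so that $c^2=c_I^2+(\gamma-1)h$. Potential flow is
$$\rho_t+\nabla\cdot(\rho\nabla\phi)=0,\qquad h=-\phi_t-\tfrac12|\nabla\phi|^2 .$$
Another normalization of $h$ would only add a multiple of $t$ to $\phi$. For $\phi=t\psi(\xi)$ we have
$$v=\nabla\psi,\qquad h=\xi\cdot v-\psi-\tfrac12|v|^2,\tag{2}$$
and the equation together with the slip condition becomes
$$\int_V\big(\rho\,(v-\xi)\cdot\nabla\vartheta-2\rho\vartheta\big)\,d\xi=0\qquad\text{for all }\vartheta\in C_c^\infty(\overline V).\tag{3}$$
Where $\psi$ is smooth, the equation reads
$$(I-L^2nn^T):\nabla^2\psi=0,\qquad n=\frac{\xi-v}{|\xi-v|}.\tag{4}$$

Written for $\psi-|\xi|^2/2$, all of this is invariant under Euclidean motions of the plane, which act on $v$ as they do on $\xi$. The slip condition says that $v$ lies on the line containing the wall. **From now on the origin is at $v_I$.** State $I$ then has potential $\psi=0$.

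### 1.5 Potential flow shocks

Consider a shock with upstream state $I$ and unit normal $e$ pointing upstream. Since $\psi=0$ on it, the downstream velocity is $v=re$. With $\sigma=\xi\cdot e$ and $m=\sigma-r$, the shock relations are
$$\rho m=\rho_I\sigma,\qquad 2h=\sigma^2-m^2 .\tag{5}$$
The shock is *admissible* if $\sigma>0$ and $\rho>\rho_I$.

**Proposition 1.5.1.** *Admissible shocks are parametrized by $r>0$. The functions $\sigma(r)$ and $\rho(r)$ are smooth on $[0,\infty)$ and have positive derivatives, with $\sigma(0)=c_I$ and $\sigma(\infty)=\infty$. For $r>0$ we have $0<m<c$ and*
$$m^2+mr\sigma'=c^2\Big(1-\frac{r\sigma'}{\sigma}\Big).\tag{6}$$

*Proof.* By (5), the mass flux $j=\rho m$ satisfies
$$j^2\int_{\rho_I}^{\rho}y^{-3}\,dy=\int_{\rho_I}^{\rho}\big(y\,c(y)\big)^2y^{-3}\,dy .$$
So $j^2$ is a weighted mean of a function with positive derivative. Hence $j$ is smooth in $\rho\ge\rho_I$, $dj/d\rho>0$, and $\rho_Ic_I<j<\rho c$ for $\rho>\rho_I$. Now use $\sigma=j/\rho_I$, $r=j(1/\rho_I-1/\rho)$ and $\sigma^2\ge2h\to\infty$.

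Differentiating (5) gives $h'=m+r\sigma'$ and $h'/c^2+(\sigma'-1)/m=\sigma'/\sigma$. Together these are (6). ∎

Let $g$ be the inverse function of $\sigma$. The shock relations then amount to $\psi=0$ and $|v|=g(\xi\cdot e)$.

### 1.6 Envelope

By (5), $L_d\le1$ is equivalent to $|\xi|\le N(\sigma)$, where $N=\sqrt{c^2+2h}$. The function $N$ has positive derivative, $N(c_I)=c_I$, and $N(\sigma)>\sigma$ for $\sigma>c_I$.

A shock given in polar coordinates by $|\xi|=l(\varphi)$ has $\sigma=l^2/\sqrt{l^2+l'^2}$. So $L_d\le1$ is equivalent to
$$|l'|\le f(l):=l\sqrt{(l/N^{-1}(l))^2-1},\tag{7}$$
and $f$ is smooth and positive for $l>c_I$.

The *envelope* is the solution of $l_E'=-f(l_E)$ that starts at $\xi_C$. It is a shock with $L_d=1$. By the envelope condition it reaches $\hat A$, and until then its distance from the line containing $\hat B$ has a positive lower bound $H_0$.

Any Lipschitz graph $l>c_I$ that starts at $\xi_C$ and satisfies (7) almost everywhere has $l\ge l_E$, because $\int_{l_E}^{l}dy/f(y)$ is nondecreasing in $\varphi$.

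## 2 Construction of the flow

The region behind the reflected shock is a curvilinear triangle, bounded by the two walls and the shock. We expect the velocity to map it onto a second triangle, bounded by the same two lines and by a curve that the shock determines. An elliptic equation of the form (4) says that this map is anticonformal for suitable metrics. The Riemann mapping theorem provides exactly one such map that matches the three vertices. Its boundary values give the normals of a new shock, and we iterate.

To define the iteration we make the equation uniformly elliptic, truncate the shock relation, and let the wall $\hat A$ move. Sections 2.4–2.6 undo these modifications.

### 2.1 Parameters and definitions

Write $e_\alpha=(\cos\alpha,\sin\alpha)$, and let $\perp$ denote counterclockwise rotation by $\pi/2$. Rotate the plane so that $\hat B$ points to the right. Then $\hat B$ lies on a line $\xi_2=d$, and $\hat A$ lies on the line through $0$ with direction angle $\alpha_A=\pi-\theta$.

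Write $v_R=r_Re_{\alpha_R}$, where $e_{\alpha_R}$ is the upstream normal of $R$. Then $d=r_R\sin\alpha_R$. Originally $R$ had direction angle $\pi+\beta$ with $0<\beta\le\pi/2$ and $\beta<\theta$, so $\alpha_R=\pi/2+\beta-\theta$. Hence
$$d>0,\qquad 0<\alpha_R<\tfrac\pi2,\qquad 0\le\alpha_A-\alpha_R<\tfrac\pi2 .\tag{8}$$
Only the positivity of $d$ and $\alpha_R$ for $\theta>\pi/2$ needs comment. In that case $v_I-v_Q$ points along the upstream normal of $Q$, whose direction angle is now $\beta_Q-\theta-\pi/2\in(-\pi/2,0)$. So $v_I$ lies below the line $\xi_2=d$.

Let $T$ be the open triangle bounded by $\hat A$, $\hat B$ and $R$. It does not meet the incident shock. State $R$ has potential $\psi^R=v_R\cdot(\xi-\xi_R)$, which is negative in $T$. If $\alpha_R=\alpha_A$, then $v_R$ is the corner of the walls, and taking $\psi=\psi^R$ in $T$ solves the problem. So assume $\alpha_R<\alpha_A$.

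Put $L_R(\xi)=|\xi-v_R|/c_R$. The ray $\arg\xi=\alpha_R$ crosses $T$ from $v_R$ to $R$, in a segment of length $m(r_R)<c_R$. Thus $L_R<1$ on that segment. By the sonic criterion,
$$\Omega_R=\{\xi\in T:\ \arg\xi<\alpha_R,\ L_R(\xi)>1\}$$
is a curvilinear triangle. Its sides are the segment $[\xi_R,\xi_C]$, a piece of $\hat B$, and a circular arc $P$.

Let $r_B(\alpha)=d/\sin\alpha$ describe the line $\xi_2=d$ in polar coordinates.

**Lemma 2.1.1.** *There is $\delta_B>0$ such that $\xi_R\cdot e_\alpha\le\sigma(r_B(\alpha))-\delta_B(\alpha-\alpha_R)$ for $\alpha\in[\alpha_R,\alpha_A]$.*

*Proof.* For $v=(y,d)$ with $y\le v_{R,1}$, put $r=|v|$ and $G(y)=\xi_R\cdot v-r\sigma(r)$. Then $G(v_{R,1})=0$.

At any zero of $G$ we have $m=wy/r$, where $w=\xi_{R,1}-y>c_R$. Hence $y>0$, so $r\le r_R$ and $c\le c_R<w$. By (6),
$$G'=w-\frac{m^2+mr\sigma'}{w}>w-\frac{c^2}{w}>0 .$$
So $v_{R,1}$ is the only zero, it is simple, and $G<0$ to its left. ∎

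We choose constants in the following order:

- $s_0=c_I+\delta$, with $\delta>0$ small and $g(s_0)\le d/2$;
- $\lambda_0\in(\alpha_R,\min\{\alpha_A,\pi/2\})$;
- $0<p_0<\min\{\cot\lambda_0,\ H_0/\operatorname{diam}T\}$;
- a small $\epsilon>0$;
- a small $\nu\in(0,d/4)$.

Constants $C$ do not depend on $\epsilon$ or $\nu$.

Mollifying $\max\{\cdot,\epsilon\}$ and evaluating at $1-L^2$, we obtain a smooth function $k(L)$ with
$$\max\{1-L^2,\epsilon\}\le k\le\max\{1-L^2,2\epsilon\},\qquad |k'|\le2,\qquad k=\epsilon\ \text{ for }L\ge1.$$
Extend $c(h)$ from $h\ge0$ to a smooth positive function on $\mathbb R$. We replace the matrix in (4) by
$$\mathsf a=I-(1-k(L))\,nn^T .$$
It is a smooth function of $(\xi,v,\psi)$ and satisfies $\epsilon I\le\mathsf a\le I$. Where $h\ge0$ and $L^2\le1-2\epsilon$, nothing has changed.

### 2.2 Function set and iteration

We use the following classical facts.

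**(Q)** [AB; AIM, Chapters 3, 5 and 15] For every measurable Riemannian metric of bounded eccentricity on the plane, there is a unique quasiconformal homeomorphism fixing $0$ and $1$ that is conformal from this metric to the Euclidean one. Under a common bound on the eccentricity, these maps form a compact family for locally uniform convergence, and they converge if the metrics converge almost everywhere. They are $C^1$ diffeomorphisms where the metric is Hölder continuous. Quasiconformal maps and their inverses are locally Hölder continuous and preserve null sets.

**(R)** (Carathéodory, Radó [P, Theorems 2.6 and 2.11]) The Riemann map of the disc onto a Jordan domain extends to a homeomorphism of the closures. If parametrized Jordan curves converge uniformly to a Jordan curve, then the Riemann maps, normalized at a fixed interior point, converge uniformly on the closed disc.

**Lemma 2.2.1.** *Let $\Omega,\Omega^*$ be Jordan domains, each with three marked boundary points, in opposite cyclic orders. Let $a,a^*$ be measurable symmetric matrix fields on the plane with values between $\epsilon I$ and $I$. There is a unique homeomorphism $v:\overline\Omega\to\overline{\Omega^*}$ that matches the marked points, is orientation-reversing and quasiconformal in $\Omega$, and satisfies*
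$$Dv^T\,a^*(v)\,Dv\ \text{ is a positive multiple of }\ a^{-1}\quad\text{a.e.}\tag{9}$$

*Consider a sequence of such data whose marked boundary curves converge uniformly to marked Jordan curves. Along a subsequence, $v_i$ converges to a homeomorphism $v$ of the closed limit domains: $v_i(\xi_i)\to v(\xi)$ whenever $\xi_i\to\xi$, and likewise for the inverses. If also $a_i,a_i^*$ converge almost everywhere, then $v$ is the map belonging to the limit data.*

*Proof.* Let $F,F^*$ be the maps in (Q) for the metrics $a^{-1}$ and $a^*$. Condition (9) says that $F^*\circ v\circ F^{-1}$ is anticonformal. So
$$v=(F^*)^{-1}\circ f^*\circ f^{-1}\circ F,$$
where $f$ maps the disc conformally onto $F(\Omega)$, $f^*$ maps it anticonformally onto $F^*(\Omega^*)$, and both send three fixed points of the circle to the marked points.

For a sequence, $F_i$ and $F_i^*$ subconverge by (Q). Then $f_i$ and $f_i^*$ converge by (R). The change of normalization does no harm, since the preimages of the marked points converge to three distinct points. The last claim follows from (Q). ∎

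**Shocks.** Let $\mathcal P$ be the set of nonincreasing functions $p:[0,1]\to[\cot\alpha_A,\cot\alpha_R]$ with $\bar p:=\int_0^1p\ge p_0$. It is a nonempty compact convex subset of $L^2(0,1)$. For $p\in\mathcal P$ and $\lambda\in[\lambda_0,\alpha_A]$, define a curve $S$ by
$$X(u)=\xi_R+\Lambda\Big(-u,\int_0^up\Big),\quad 0\le u\le1,\qquad \Lambda=\frac{\xi_{R,1}-d\cot\lambda}{1+\bar p\cot\lambda}.$$
Its upward normal is $e_\alpha$ with $\cot\alpha=p(u)$. By (8) we have $1+p\cot\lambda>0$. So $\Lambda>0$, and $S$ first meets the ray $\arg\xi=\lambda$ at $\xi_A=X(1)$. Since $p$ is nonincreasing,
$$X_2(u)-d\ge\Lambda u\,p_0 .\tag{10}$$

Put $O=r_B(\lambda)e_\lambda$. The curve $S$ and the segments $A=[O,\xi_A]$ and $B=[O,\xi_R]$ bound a convex domain $\Omega\subset T$. We mark the points $O,\xi_R,\xi_A$.

**Velocities.** Let $s(\alpha)=\max_{\xi\in S}\xi\cdot e_\alpha$ be the support function of $S$, and put
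$$r_S(\alpha)=\min\big\{\,g(\max\{s(\alpha),s_0\}),\ \ r_B(\alpha)-\nu(\alpha-\alpha_R)\,\big\}.\tag{11}$$
This is the shock relation $r=g(s)$ with two truncations. The function $r_S$ is uniformly Lipschitz, $r_S\ge g(s_0)$, and $r_S(\alpha_R)=r_B(\alpha_R)=r_R$. Thus
$$\Omega^*=\{re_\alpha:\ \alpha_R<\alpha<\lambda,\ r_S(\alpha)<r<r_B(\alpha)\}$$
is a Jordan domain. We mark the points $O,\ v_R,\ r_S(\lambda)e_\lambda$, and denote by $A^*,B^*,S^*$ the sides corresponding to $A,B,S$. Since $\Omega$ lies above the line $\xi_2=d$ and $\Omega^*$ below it, the cyclic orders are opposite.

**Iteration.** Fix a disc $D$ containing all these domains. Let $\mathcal M\subset L^2(D)$ be the closed convex set of symmetric matrix fields with values between $\epsilon I$ and $I$. We extend them by $I$ outside $D$. Put
$$\mathcal F=\mathcal P\times[\lambda_0,\alpha_A]\times\mathcal M\times\mathcal M .$$
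Given $(p,\lambda,a,a^*)\in\mathcal F$, take $v$ from Lemma 2.2.1, and let $\psi(\xi)$ be the integral of $v\cdot d\xi$ over the segment from $\xi_R$ to $\xi$. Define
$$\hat p(u)=\cot\arg v(X(u)),\qquad \hat\lambda=\lambda+\int_0^1\hat p-p_0,$$
$$\hat a=\mathsf a(\xi,v,\psi)\ \text{ in }\Omega,\qquad \hat a^*=\hat a\circ v^{-1}\ \text{ in }\Omega^*,$$
with $\hat a$ and $\hat a^*$ equal to $I$ elsewhere. Because $v$ maps $S$ homeomorphically onto $S^*$, the function $\hat p$ is continuous and decreases strictly from $\cot\alpha_R$ to $\cot\lambda$.

Let $\mathcal K(p,\lambda,a,a^*)$ be $(\hat p,\hat\lambda,\hat a,\hat a^*)$ with the first two entries replaced by their nearest points in $\mathcal P$ and $[\lambda_0,\alpha_A]$.

### 2.3 Fixed points and their regularity

**Proposition 2.3.1.** *The map $\mathcal K$ has a fixed point. Every fixed point has the following properties.*

(a) *$p=\hat p$, and $\lambda=\alpha_A$ unless $\bar p=p_0$.*

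(b) *$\psi\in C^1(\overline\Omega)$, $\nabla\psi=v$, and $\mathsf a:\nabla^2\psi=0$ in $\Omega$.*

(c) *$\psi=0$ on $S$, and $\psi^R\le\psi\le0$ in $\overline\Omega$.*

(d) *$s\in C^1[\alpha_R,\lambda]$, and the point of $S$ with velocity $r_S(\alpha)e_\alpha$ is $Z(\alpha)=se_\alpha+s'e_\alpha^\perp$. Moreover $s'(\alpha_R)<0=s'(\lambda)$.*

(e) *Near inner points of $A$ and $B$ the solution extends by mirror reflection. There and in $\Omega$, the map $v$ is a $C^\infty$ local diffeomorphism.*

*Proof.* Every sequence in $\mathcal F$ has a subsequence along which $p$ and $\lambda$ converge. The marked curves $\partial\Omega$ and $\partial\Omega^*$ then converge uniformly. By Lemma 2.2.1, along a further subsequence $\hat p,\hat a,\hat a^*$ converge almost everywhere, hence in $L^2$. So $\mathcal K(\mathcal F)$ is precompact. The last claim of that lemma shows that $\mathcal K$ is continuous. Schauder's theorem gives a fixed point.

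(a) If $\int\hat p<p_0$, then $\hat\lambda<\lambda$, which forces $\lambda=\lambda_0$. But then $\hat p\ge\cot\lambda_0>p_0$, a contradiction. So $\hat p\in\mathcal P$ and $p=\hat p$. If $\bar p>p_0$, then $\hat\lambda>\lambda$, which forces $\lambda=\alpha_A$.

(b) We have $a^*(v)=a=\mathsf a$ almost everywhere. By (9), the matrix $a^{1/2}Dv\,a^{1/2}$ is a multiple of an orthogonal matrix with determinant $-1$. It is therefore symmetric and trace-free. So $Dv$ is symmetric and $a:Dv=0$. As $v$ is continuous on the convex set $\overline\Omega$, it is the gradient of $\psi$.

(c) By (a), $v$ is normal to $S$, so $\psi=0$ on $S$. In the direction $e_\lambda$, which leads from every point of $\Omega$ to $S$, the function $\psi$ increases by (8). So $\psi\le0$.

For $\xi\in\overline\Omega$, the vector $\xi-\xi_R$ is a nonnegative combination of $(-1,0)$ and $e_{\alpha_R}^\perp$. Both have nonnegative inner product with $v-v_R$ for every $v\in\overline{\Omega^*}$. So $\psi\ge\psi^R$.

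(d) The curve $S$ is $C^1$ and strictly convex, with normal $v/|v|$. The formula for $Z$ is the usual one for a support function. The signs follow from $Z(\alpha_R)=\xi_R$ and $Z(\lambda)=\xi_A$.

(e) The sides $A$ and $A^*$ lie on one line, and so do $B$ and $B^*$. Reflecting both $\xi$ and $v$ in such a line extends $v$ as a quasiconformal map, and extends the solution with $\psi-|\xi|^2/2$ even. By (Q), the fields $\mathsf a$ and $\mathsf a\circ v^{-1}$ are locally Hölder continuous. So $v$, being anticonformal in $C^1$ coordinates, is a $C^1$ local diffeomorphism. Schauder estimates give $C^\infty$. ∎

From now on we consider a fixed point. Both $v$ and $\psi$ are bounded independently of all the constants.

### 2.4 Shock control

We first remove the two truncations in (11).

**Proposition 2.4.1.** *If $\delta$ is small, depending only on $d,c_I,\gamma$, then $s>s_0$ on $[\alpha_R,\lambda]$.*

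*Proof.* Suppose that $l_0=\min s\le s_0$. By Proposition 2.3.1(d), $s'=0$ at a minimum point $\alpha_0$, and $\alpha_0\ne\alpha_R$. So $\xi_0=l_0e_{\alpha_0}$ lies on $S$, while $|\xi|\ge l_0$ on all of $S$.

Put $b=c_I+2\delta<2c_I$. For $d\le l\le l_0$ let
$$q(l)=\frac{d^2}{2c_I}\,\frac{\sqrt{b^2-l^2}}{l},\qquad\text{so that}\qquad q'<0,\qquad \Big(1-\frac{l^2}{b^2}\Big)q'+\frac ql=0 .$$
We have $q<l$, and $q/l$ is at least a fixed multiple of $\sqrt\delta$. Since $g(s_0)=O(\delta)$, for small $\delta$ we get
$$q/l>1-c_I/b,\qquad q(l_0)>g(s_0).\tag{12}$$

Let $\bar\psi(\xi)=-\int_{|\xi|}^{l_0}q$. We claim that $\psi\le\bar\psi$ on $\overline\Omega\cap\{|\xi|\le l_0\}$. Otherwise $\psi-\bar\psi$ has a positive maximum there. Since $\psi\le0$, it is attained at a point with $l=|\xi|<l_0$, hence not on $S$.

The point is not on $B$ either. At inner points of $B$ we have $\partial_2(\psi-\bar\psi)=d-qd/l>0$. At $O$ the derivative along $A$ is $l-q>0$.

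So, after reflection in $A$ if necessary, the maximum is interior. There $v=q\xi/l$ and $h\ge lq-q^2/2>0$. By (12), $L\le(l-q)/c_I<l/b$. Hence $k>1-l^2/b^2$, and
$$0=\mathsf a:\nabla^2\psi\le\mathsf a:\nabla^2\bar\psi=kq'+q/l<0 .$$
This contradiction proves the claim.

Since $\psi=\bar\psi$ at $\xi_0$, comparing radial derivatives gives $r_S(\alpha_0)\ge q(l_0)>g(s_0)$. This contradicts (11). ∎

**Proposition 2.4.2.** *If $\nu$ is small, depending on $\epsilon$, then $r_S=g(s)$ on $[\alpha_R,\lambda]$.*

*Proof.* Let $W=r_B-r_S$. If the claim fails, then for some $\alpha_1=\alpha_R+\Delta$ with $\Delta>0$ we have
$$W(\alpha_1)=\nu\Delta,\qquad s(\alpha_1)\ge\sigma(r_B(\alpha_1))-C\nu\Delta .\tag{13}$$

We use the length–area method for the inverse map $\xi(v)$. It is quasiconformal, so $\int_{\Omega^*}|D\xi|^2\le C_\epsilon$, independently of $\nu$. It sends the radial segment of $\Omega^*$ at angle $\alpha$ to a curve from $Z(\alpha)$ to $B$. By (10), this curve has length at least $|Z(\alpha)-\xi_R|/C$. The Cauchy–Schwarz inequality gives
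$$\int_{\alpha_R}^{\lambda}\frac{|Z(\alpha)-\xi_R|^2}{W(\alpha)}\,d\alpha\le C_\epsilon .$$

On $J=[\alpha_1-\sqrt\nu\,\Delta,\alpha_1]$ we have $W\le\nu\Delta+C(\alpha_1-\alpha)$. Hence
$$\int_J\frac{d\alpha}{W}\ge C^{-1}\log(1+C/\sqrt\nu).$$
So $|Z-\xi_R|=o(1)$ at some point of $J$, as $\nu\to0$ and uniformly in $\Delta$. The same then holds at all smaller angles, because $S$ is a Lipschitz graph. Therefore
$$s(\alpha_1)-\xi_R\cdot e_{\alpha_1}=\int_{\alpha_R}^{\alpha_1}(Z-\xi_R)\cdot e_\alpha^\perp\,d\alpha=o(1)\,\Delta .$$
For small $\nu$ this contradicts (13) and Lemma 2.1.1. ∎

Fix $\delta$ and $\nu=\nu(\epsilon)$ accordingly. Then $S$ is an admissible shock that satisfies the exact shock relations, and its strength is bounded below independently of $\epsilon$.

### 2.5 Pseudo-Mach number control

In this section $v\in\Omega^*$ is the independent variable. The Legendre transform $\Psi=\xi\cdot v-\psi=h+|v|^2/2$ satisfies
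$$\nabla\Psi=\xi,\qquad \nabla h=\xi-v=cLn,\qquad M:=\nabla^2\Psi=(Dv)^{-1}.$$
Let $t=n^\perp$, and let subscripts $n,t$ denote components in this frame. Inverting the $2\times2$ Hessian turns $\mathsf a:\nabla^2\psi=0$ into
$$M_{nn}+kM_{tt}=0 .\tag{14}$$

**Proposition 2.5.1.** *We have $1/C\le h\le C$, and $L\le L_{\max}$ with $L_{\max}$ independent of $\epsilon$. Moreover*
$$|h-h_R|\le C|v-v_R|\le C(v_{R,1}-v_1).\tag{15}$$
*The function $\Psi$ is $C^2$ up to the inner points of $S^*$.*

*Proof.* At a critical point of $h$ we have $L=0$, so $\Delta\Psi=0$ and $\Delta h=-2$. Hence $h$ has no minimum in $\Omega^*$, nor, by reflection, at inner points of $A^*$ or $B^*$. At $O$ we have $h=|O|^2/2-\psi\ge d^2/2$. On $S^*$ we use Proposition 2.4.1. This bounds $h$ from below, and the upper bounds on $h$ and $L$ follow from those on $\xi,v,\psi$.

For the first inequality in (15), integrate $\nabla h$ radially to $B^*$ and then along $B^*$. For the second, note that $v-v_R$ lies in the cone spanned by $(-1,0)$ and $-e_{\alpha_R}$, and that $\alpha_R<\pi/2$.

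Both $S$ and $S^*$ are Lipschitz graphs. Bi-Lipschitz reflections in them extend $v$ quasiconformally across any inner point of $S$. So $\xi(v)$ is locally $C^\mu$ up to $S^*$ for some $\mu>0$. By Proposition 2.3.1(d), $S^*$ is then a $C^{1,\mu}$ curve.

In polar coordinates, (14) is an elliptic equation for $U=\Psi/r$ of the form
$$A_1U_{rr}+A_2U_{r\alpha}+U_{\alpha\alpha}=A_0,\qquad A_0,A_1,A_2\in C^\mu .$$
The function $w=U_r=\psi/r^2$ belongs to $W^{1,2}$, vanishes on $S^*$, and is a weak solution of
$$(A_1w_r+A_2w_\alpha)_r+w_{\alpha\alpha}=(A_0)_r .$$
For a divergence-form equation with $C^\mu$ coefficients and data, such a solution is $C^{1,\mu}$ up to a $C^{1,\mu}$ boundary portion on which it vanishes [GT, Corollary 8.36]. This controls $U_{rr}$ and $U_{r\alpha}$, and the equation gives $U_{\alpha\alpha}$. ∎

Define $\tau$ by $d\tau=dh/c$, and put $\kappa=(\gamma-1)/2$. Then $dc/d\tau=\kappa$ and $\nabla\tau=Ln$. Consequently
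$$M=I+\kappa L^2nn^T+c\nabla^2\tau,\qquad c\nabla L=Mn-(1+\kappa L^2)\,n .\tag{16}$$

**Lemma 2.5.2.** *There is $\delta_1>0$, independent of $\epsilon$, with the following property. Let $L-\Phi$ have a local maximum, relative to $\overline{\Omega^*}$, at a point other than $v_R$. Here $\Phi$ is a $C^2$ function of $v_1$, and is constant if the point lies on $A^*$. If*
$$L\ge1-\delta_1,\qquad n\cdot\nabla\Phi\ge0,\qquad |k'(L)\,\Phi'|\le\delta_1$$
*at this point, then $k(L)\,(1+\Phi'^2+|\Phi''|)\ge\delta_1$ there.*

*Proof.* The point is not $O$, where $L=0$.

*Interior and walls.* The function $\Phi$ is even under the relevant reflection, so we may treat inner points of $A^*$ and $B^*$ as interior points. With $\mathsf b=nn^T+k\,tt^T$, equation (14) reads
$$\mathsf b:\nabla^2\tau+F=0,\qquad F=(1+\kappa L^2+k)/c .$$
Differentiate it in the direction $n$. Using $\partial_jn=t\,\tau_{tj}/L$ and $L_{ij}=\tau_{nij}+\tau_{ti}\tau_{tj}/L$, we obtain
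$$\mathsf b:\nabla^2L=\frac{k\tau_{tt}^2}{L}-k'L_n\Big(\tau_{tt}+\frac1c\Big)+\frac{(2k-1)L_t^2}{L}-\frac{2\kappa LL_n}{c}+\frac{\kappa LF}{c}.$$

At the maximum, $\nabla L=\nabla\Phi$. So $L_n\ge0$, and $M_{nn}\ge1$ by (16). By (14),
$$Y:=-\Big(\tau_{tt}+\frac1c\Big)=\frac{M_{nn}}{ck}\ge\frac1{ck}.$$
Hence $k\tau_{tt}^2\ge kY^2\ge Y/c$, and
$$|\Phi''|\ge\mathsf b:\nabla^2L\ge Y\Big(\frac1{cL}-\delta_1\Big)-C(1+\Phi'^2).$$
For small $\delta_1$ this gives $1/k\le C(1+\Phi'^2+|\Phi''|)$.

*Shock.* Let the point be $re\in S^*$, with $e=e_\alpha$. There $s=\sigma(r)$ and $cLn=me+s'e^\perp$. The curve $S^*$ has tangent and inner normal
$$\dot v=\frac{s'}{\sigma'}\,e+re^\perp,\qquad -\dot v^\perp=re-\frac{s'}{\sigma'}\,e^\perp .$$
Write $\dot v=y_1n+y_2t$, so that $y_2=n\cdot(-\dot v^\perp)$. By (6),
$$\sigma'cL\,y_2=mr\sigma'-s'^2=c^2\Big(1-L^2-\frac{r\sigma'}{\sigma}\Big).$$
Since $g(s_0)\le r\le C$, for small $\delta_1$ we conclude that $y_2\le-1/C$ and $|s'|\ge1/C$. In particular the point is not the end point $\alpha=\lambda$, and $-n$ points into $\Omega^*$. Maximality gives $L_n\ge n\cdot\nabla\Phi\ge0$. So again $M_{nn}\ge1$.

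The derivative of $L-\Phi$ along $S^*$ vanishes, so (16) gives $|n\cdot M\dot v|\le C(1+|\Phi'|)$. The vector $M\dot v=Z'(\alpha)$ is parallel to $e^\perp$, and $|n\cdot e^\perp|=|s'|/(cL)\ge1/C$. Therefore $|M\dot v|\le C(1+|\Phi'|)$. By (14),
$$\frac{y_2^2}{k}\le y_1^2M_{nn}-y_2^2M_{tt}=(y_1n-y_2t)\cdot M\dot v\le C(1+|\Phi'|).$$

In both cases the lemma follows after decreasing $\delta_1$. ∎

**Proposition 2.5.3.** *As $\epsilon\to0$, the fixed points satisfy:*

(a) *For every compact $K$ disjoint from $\overline{\Omega_R}$, $\ \limsup\,\sup\{L:\xi\in K\cap\overline\Omega\}<1$.*

(b) *Uniformly where $\arg\xi<\alpha_R$, $\ |v-v_R|\le C(1-L_R(\xi))_++o(1)$.*

*Proof.* By (15),
$$|L-L_R(\xi)|\le C(v_{R,1}-v_1).\tag{17}$$
Where $\arg\xi\le\alpha_R$, we have $\xi_i\ge v_{R,i}\ge v_i$ for $i=1,2$. So $n_1\ge0$ and $|\xi-v|\ge|\xi-v_R|$. Since $h=\frac12|\xi|^2-\psi-\frac12|\xi-v|^2$ and $\psi\ge\psi^R$, also $h\le h_R$. Thus
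$$n_1\ge0\quad\text{and}\quad L\ge L_R(\xi)\qquad\text{where }\arg\xi\le\alpha_R .\tag{18}$$

By (17), we can fix $\omega_0>0$ so small that $L\le1-1/C$ on the set
$$\Sigma=\{\arg\xi=\alpha_R,\ \ v_{R,1}-v_1\le\omega_0\}.$$
Define
$$\omega=\begin{cases}\min\{v_{R,1}-v_1,\ \omega_0\},&\arg\xi<\alpha_R,\\ \omega_0,&\arg\xi\ge\alpha_R.\end{cases}$$
For a small $\delta_2>0$ and any $\zeta\in(0,\omega_0/2)$, put
$$\Phi=1-\delta_2\big[(\omega_0-\zeta)^3-(\omega_0-\omega)^3\big]+L_{\max}\,(1-\omega/\zeta)_+^3 .$$
This is a nonincreasing function of $\omega$, so $L-\Phi$ is upper semicontinuous. Off $\Sigma$, $\Phi$ is locally a $C^2$ function of $v_1$. It is constant near $A^*$, and $n\cdot\nabla\Phi\ge0$ by (18).

We claim that $L\le\Phi$ once $\epsilon$ is small, depending on $\zeta$. Otherwise $L-\Phi$ has a positive maximum. It is not at $v_R$, where $\Phi\ge L_{\max}$. At the maximum $L>1-C\delta_2$, so for small $\delta_2$ it is not in $\Sigma$, and $L\ge1-\delta_1$. There are two cases.

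- If $\omega\le\zeta$, then $L>1$. So $k=\epsilon$ and $k'=0$, while $\Phi'$ and $\Phi''$ are bounded in terms of $\zeta$. This contradicts Lemma 2.5.2 for small $\epsilon$.
- If $\omega>\zeta$, then $k+|\Phi'|+|\Phi''|\le C\delta_2+2\epsilon$. This contradicts Lemma 2.5.2 for small $\epsilon$ and a small $\delta_2$ that does not depend on $\zeta$.

The claim gives
$$L\le1-(\omega-\zeta)/C\qquad\text{wherever }\omega\ge\zeta .\tag{19}$$
Where $\arg\xi<\alpha_R$, (18) and (19) yield $\omega\le\zeta+C(1-L_R)_+$. As $\zeta$ is arbitrary, (b) follows from (15).

For (a), note that $L_R$ is bounded away from $1$ from above on $K\cap\overline T\cap\{\arg\xi\le\alpha_R\}$. So (17) gives the assertion where $\omega$ is below a small threshold depending on $K$. Elsewhere use (19), with $\zeta$ equal to half that threshold. ∎

### 2.6 Construction of the entire flow

*Proof of Theorem 1.* Take fixed points for a sequence $\epsilon\to0$, now marked by a subscript $\epsilon$. Extend $\psi_\epsilon$ by zero across $S_\epsilon$. These functions are uniformly Lipschitz. Along a subsequence, $\lambda_\epsilon\to\lambda$, $p_\epsilon\to p$ almost everywhere, and $\psi_\epsilon\to\psi$ locally uniformly. Let $S$ and $\Omega$ be the curve and the convex domain determined by $(p,\lambda)$.

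*Step 1: the region $\Omega_R$.* At points of $\Omega\cap\Omega_R$, Proposition 2.5.3(b) and (15) give $v_\epsilon\to v_R$ and $h_\epsilon\to h_R$. By (2), $\psi=\psi^R$ there. Since $\psi=0$ on $S$ and $\psi^R<0$ in $\Omega_R$, the curve $S$ does not enter $\Omega_R$. As $\Omega_R$ is connected and meets $\Omega$, it is contained in $\Omega$. Hence $S$ follows $R$ from $\xi_R$ to $\xi_C$.

*Step 2: the wall is in the right place.* Beyond $\xi_C$, the curve $S$ is disjoint from $\overline{\Omega_R}$. By Propositions 2.4.1 and 2.5.3(a), the inequalities $\xi\cdot e\ge s_0$ and $|\xi|\le N(\xi\cdot e)$ pass to the limit at almost every point of this part of $S$, with $e$ the normal. So this part is a Lipschitz polar graph satisfying (7).

By Section 1.6, its end point $\xi_A$ has height at least $H_0$ above $B$. That height equals $\Lambda\bar p$, and $\Lambda\le\operatorname{diam}T$. Thus $\bar p>p_0$. By Proposition 2.3.1(a), $\lambda_\epsilon=\alpha_A$ for small $\epsilon$.

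*Step 3: the self-similar solution.* Extend $\psi_\epsilon$ and $\psi$ to $V$ by the states $I$ and $Q$, separated by the incident shock.

Consider a compact set disjoint from $\overline{\Omega_R}$. By Proposition 2.5.3(a), for small $\epsilon$ the cutoff is inactive on it. There $\psi_\epsilon$ solves (4), is $C^1$ up to the walls and shocks, and satisfies the slip and shock conditions. So it satisfies (3) for test functions supported in that set.

On compact subsets of $\Omega\setminus\overline{\Omega_R}$, the ellipticity is uniform in $\epsilon$. The interior $C^{1,\mu}$ estimate for uniformly elliptic equations in the plane [GT, Theorem 12.4] and Schauder estimates give smooth convergence there. The limit has $L<1$ and solves the analytic elliptic equation (4), so it is analytic. By dominated convergence, $\psi$ satisfies (3) for test functions supported away from $\overline{\Omega_R}$.

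By Proposition 2.5.3(b) and (15), $v$ and $\rho$ are continuous across $P$. On the other two sides of $\Omega_R$, state $R$ satisfies the shock and slip conditions. So (3) holds for test functions that vanish near the three vertices of $\Omega_R$. The flux is bounded, so cutting off in discs of radius $\eta$ around these vertices causes an error $O(\eta)$. Hence (3) holds in full.

Propositions 2.4.1 and 2.5.1 show that the gas crosses $S$ from state $I$ into $\Omega$ and that $\inf_\Omega\rho>\rho_I$. So the reflected shock is admissible.

*Step 4: the unsteady solution.* Return to the original coordinates and put $\phi=t\psi(x/t)$. Both $\nabla\phi=v$ and $\phi_t=-h-|v|^2/2$ are bounded. So $\phi$ is Lipschitz up to $t=0$, where its gradient is $v_I$ in $V_I$ and $v_Q$ in $V_Q$.

For a test function $\vartheta(t,x)$, apply (3) to $\xi\mapsto\vartheta(t,t\xi)$. This gives
$$\frac{d}{dt}\int_V\rho\vartheta\,dx=\frac d{dt}\Big(t^2\int_V\rho(\xi)\,\vartheta(t,t\xi)\,d\xi\Big)=\int_V\rho\,(\vartheta_t+v\cdot\nabla\vartheta)\,dx .$$
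As $t\to0$, the density converges boundedly almost everywhere to the initial density. Integration in $t$ yields (1). ∎

**Remark 2.6.1.** The envelope condition served only to show $\bar p>p_0$ in Step 2. Every fixed point satisfies
$$\bar p\ge\max\Big\{\cot\lambda,\ \frac{s_0\sin\lambda-d}{\operatorname{diam}T}\Big\},$$
because $p\ge\cot\lambda$ and $|\xi_A|=s(\lambda)>s_0$. In terms of the original velocity $v_I$, we have $d=|v_I|\sin\alpha_A$. So if $\theta>\pi/2$ or $|v_I|\le c_I$, the right side is positive on all of $[\lambda_0,\alpha_A]$. Choosing $p_0$ below its minimum then gives $\lambda=\alpha_A$ without the envelope.

**Remark 2.6.2.** The construction gives further structure. The velocity in $\Omega$ lies in the triangle whose vertices are $v_I$, $v_R$ and the corner of the walls. The normals of the reflected shock lie between $e_{\alpha_R}$ and $e_{\alpha_A}$.

The curved shock is also analytic away from its end points, although Theorem 1 does not need this. Near such a point, the quasiconformal extension in Proposition 2.5.1 has constants independent of $\epsilon$. So the limit $v$ is Hölder continuous and $W^{1,2}$ up to the shock, and the shock is $C^{1,\mu}$. The function $w=|v|-g(\xi\cdot v/|v|)$ vanishes on it. Equation (4) expresses $\nabla\arg v$ affinely in $\nabla w$, with Hölder coefficients. Taking the curl gives an elliptic equation in divergence form for $w$. By [GT, Corollary 8.36], $\psi$ is $C^2$ up to the shock, and the hodograph method of Kinderlehrer and Nirenberg [KN] then gives analyticity.
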